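# The Ellis group of every constant-length substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which groups occur as Ellis groups of primitive aperiodic substitution shifts of constant length. Each is a split extension of the odometer by a group of functions, specified by a finite datum. No assumption is made on the height or on the singular fibres. For bijective substitutions we describe the whole Ellis semigroup, including its topology. This solves the extension problem left open by Kellendonk and Yassawi.

## 1. Introduction

Let $\theta$ be a primitive aperiodic substitution of constant length $\ell$, with two-sided shift $(X,\sigma)$. Put $Y=\mathbb Z_\ell$. There is a factor map $\pi:(X,\sigma)\to(Y,+1)$ [D].

The Ellis semigroup $E(X)$ is the closure of $\{\sigma^n\}$ in $X^X$. For a minimal idempotent $e$, the group $\mathcal G(X)=eE(X)e$ is the *Ellis group*, called the structure group in [KY1]. The smallest ideal of $E(X)$ is a Rees matrix semigroup $M[\mathcal G(X);I,\Lambda;A]$, with product
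$$(i,g,\lambda)(j,g',\mu)=(i,gA_{\lambda j}g',\mu).$$
The map $\pi$ induces an exact sequence
$$1\to\mathcal G^{\rm fib}\to\mathcal G(X)\to Y\to0.\tag{1}$$

### Previous results

A fibre is *singular* if it contains two distinct proximal points.

* For bijective $\theta$, Kellendonk and Yassawi [KY1] computed $I,\Lambda,A$ and $\mathcal G^{\rm fib}$, going beyond Staynova's computation of the idempotents for a subclass [S]. They obtained $E(X)$ as an abstract semigroup when the generalised height equals the classical height. They left the extension (1) undetermined in the other cases. Their topological description covers only the fibre-preserving part.
* In [KY2] they extended the algebraic computation to quasi-bijective substitutions. The reconstruction of the smallest ideal there (Proposition 4.7) assumes a normal-generation condition on the little structure group.
* For almost automorphic systems, the Ellis group is the maximal equicontinuous factor [ABKL]. Kellendonk [K] proved that it has cardinality $2^{\mathfrak c}$ if proximality is not transitive and the differences of singular points generate a subgroup of uncountable index.

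### New results

A *datum* $(G,N,\gamma,q)$ consists of:

* a finite group $G$ and a normal subgroup $N$ of index prime to $\ell$;
* an element $\gamma\in G$ whose class generates $G/N$;
* a positive divisor $q$ of $|G/N|$.

Put $H=N\langle\gamma^q\rangle$. Let $\mathcal W(G,N,\gamma,q)$ be the group of pairs $(f,y)$, where $y\in Y$ and $f:Y\to H$ is any function such that
$$f(z+1/q)=\gamma f(z)\gamma^{-1},\qquad f(z)N\text{ is independent of }z.$$
The product is
$$(f,y)(f',y')=\big(f(\cdot+y')f',\ y+y'\big).$$

**Theorem A.**

1. For every primitive aperiodic substitution of length $\ell$ there are a datum and an isomorphism $\mathcal G(X)\cong\mathcal W(G,N,\gamma,q)$ over $Y$. On $\mathcal G^{\rm fib}$ it is a homeomorphism for the topologies of pointwise convergence. In particular, (1) always splits as a sequence of abstract groups.
2. Conversely, every datum with $N\ne1$ arises from a primitive aperiodic substitution whose length is a power of $\ell$.

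In the proof, $H$ is the finite permutation group induced by $\mathcal G^{\rm fib}$ on $e\pi^{-1}\{0,\frac1q,\dots,\frac{q-1}q\}$. Section 8 shows that data with $q>1$ are needed.

The *virtual automorphism group* $V(X)$ of Auslander and Glasner [AG] is the centraliser of $\mathcal G(X)$ in the symmetric group of $eX$. For bijective substitutions it equals $\operatorname{Aut}(X)$ [KY1].

**Corollary B.** In Theorem A(1), $N=1$ exactly when $X$ is a Toeplitz shift. In every other case $|\mathcal G(X)|=2^{\mathfrak c}$, and $V(X)$ has a finite normal subgroup with quotient $\mathbb Z$. In particular, $\operatorname{Aut}(X)$ then has finite index in $V(X)$.

Now let $\theta$ be bijective, with column permutations $\theta_0,\dots,\theta_{\ell-1}$. Passing to a power, assume $\theta_0=\theta_{\ell-1}=1$. Put
$$G=\langle\theta_d\rangle,\qquad I=\{\theta_d\theta_{d-1}^{-1}:1\le d<\ell\}.$$
Let $N$ be the normal closure of $\{ij^{-1}:i,j\in I\}$, and fix $\gamma\in I$. Since $\theta_d\in\gamma^dN$, the class of $\gamma$ generates $G/N$, and $|G/N|$ divides $\ell-1$. This order is the generalised height. For $j\in I$ put $\alpha_{+j}=1$ and
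$$\alpha_{-j}(z)=\begin{cases}\gamma^{z+1}j^{-1}\gamma^{-z}&z\in\mathbb Z,\\1&z\notin\mathbb Z.\end{cases}$$

**Theorem C.** For every primitive aperiodic bijective substitution,
$$E(X)\cong\{\sigma^n:n\in\mathbb Z\}\ \sqcup\ M[\mathcal W(G,N,\gamma,1);I,\{\pm\};A],\qquad A_{\pm j}=(\alpha_{\pm j},0).$$
Here $\sigma$ multiplies the middle coordinate by the central element $(\gamma,1)$. Moreover, $E(X)$ is homeomorphic to the explicit subspace $\mathcal K\subset(\mathbb Z\cup\{\pm\infty\})\times Y\times G^Y$ defined in Section 7.

The new parts of Theorem C are the removal of the height hypothesis and the topology of the whole semigroup. For general substitutions I do not describe the idempotents, or the elements outside the smallest ideal.

The arguments of [KY1, K] move the singular set off itself by translations. That need not be possible when there are uncountably many singular fibres. We instead use modules of finite length and finite automata to show that translates are independent modulo a group $\frac1q\mathbb Z$ (Theorem 6).

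## 2. Preliminaries

### The universal Ellis group

We use the standard formalism of [Au, HS]. The semigroup $\beta\mathbb Z$ acts on every compact $\mathbb Z$-system by $px=p\text{-}\lim_n\sigma^nx$. This action commutes with continuous equivariant maps, and its image is the Ellis semigroup. The integers are central in $\beta\mathbb Z$.

Fix a minimal idempotent $u$. Then $\mathfrak G=u(\beta\mathbb Z)u$ is a group with identity $u$. The Ellis group of $X$ is the permutation group induced by $\mathfrak G$ on $uX$.

Write $\widehat{\mathbb Z}=Y\times Y'$, where $Y'$ is the product of the $\mathbb Z_r$ over primes $r\nmid\ell$. The natural homomorphisms $\hat\rho:\beta\mathbb Z\to\widehat{\mathbb Z}$ and $\rho:\beta\mathbb Z\to Y$ are continuous, and they remain surjective on $\mathfrak G$. Set
$$\mathfrak F=\ker\rho|_{\mathfrak G},\qquad\mathfrak K=\ker\hat\rho|_{\mathfrak G}.$$
Thus $\mathfrak F/\mathfrak K=Y'$. A subgroup of finite index $h$ in $Y'$ equals $hY'$, and $h$ is prime to $\ell$.

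A *sequence* is a map from $\mathbb Z$ to a finite set. We use two facts.

**(F1)** If two sequences agree on $r+m\mathbb Z$, so do their images under any $\kappa\in\mathfrak K$. Indeed, $m\mathbb Z$ belongs to the ultrafilter $\kappa$. In particular, $\mathfrak K$ fixes periodic sequences.

**(F2)** Distinct $u$-fixed sequences $x,x'$ differ in every sufficiently long interval. Otherwise $px=px'$ for some $p$, so the invertible element $upu$ identifies them.

### Automatic sequences

For $0\le r<\ell^k$ put $(\Lambda_{k,r}x)(n)=x(\ell^kn+r)$. A sequence is *automatic* if the set $\operatorname{Ker}x$ of all $\Lambda_{k,r}x$ is finite. Periodic sequences are automatic. Automatic sequences are closed under finite tuples and sliding block codes.

For $\alpha\in Y$ put
$$\Phi_\alpha(x)=\{px:p\in\beta\mathbb Z,\ \rho(p)=\alpha\}.$$
This is the set of limits of $\sigma^mx$ as $m\to\alpha$ in $Y$. Call $x$ *finite-fibred* if all these sets are finite. This property is preserved by finite tuples, sliding block codes and the action of $\beta\mathbb Z$.

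The *rational* elements of $Y$ are the fractions with denominator prime to $\ell$. Equivalently, they have eventually periodic digits.

**Lemma 1.** If $x$ is automatic, then $\sup_\alpha|\Phi_\alpha(x)|<\infty$. If moreover $\rho(p)$ is rational, then $px$ is automatic.

*Proof.* Write $\alpha=a_k+\ell^k\alpha_k$ with $0\le a_k<\ell^k$. If $m=a_k+\ell^km'$, the restriction of $\sigma^mx$ to $[-\ell^k,\ell^k)$ is determined by the symbols $v(m'+j)$, for $v\in\operatorname{Ker}x$ and $|j|\le1$. The number of possible restrictions is therefore bounded independently of $k$ and $\alpha$. This proves the first claim.

Write $r+a_k=\epsilon\ell^k+r'$ with $\epsilon\in\{0,1\}$ and $0\le r'<\ell^k$. Then $\Lambda_{k,r}\sigma^mx=\sigma^{m'+\epsilon}\Lambda_{k,r'}x$. Hence, for $\rho(p)=\alpha$,
$$\Lambda_{k,r}(px)\in\Phi_{\alpha_k+\epsilon}(\Lambda_{k,r'}x).$$
If $\alpha$ is rational, the $\alpha_k$ take finitely many values, so $\operatorname{Ker}(px)$ is finite. ∎

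The next lemma is a form of the familiar fact that finite-to-one proximal extensions are almost one-to-one.

**Lemma 2.** Let $g$ be finite-fibred and fixed by $\mathfrak K$, and put $h=|\mathfrak Fg|$. There is a dense open set $O\subset Y$ such that each $z\in O$ has a $k$ for which $g$ is constant on every residue class modulo $h\ell^k$ contained in $z+\ell^kY$.

*Proof.* The stabiliser of $g$ in $\mathfrak F$ is the preimage of $hY'$. So $\gcd(h,\ell)=1$, and every element of $\mathfrak G$ with image $0$ in $Y_h=Y\times\mathbb Z/h$ fixes $g$.

Consider the closure of $\{(\sigma^ng,n):n\in\mathbb Z\}$, with second coordinate in $Y_h$. Its fibre over $0$ is finite. Each member of this fibre is $pg$ for some $p$ with image $0$, and $u(pg)=(upu)g=g$. Since $u$ collapses this finite fibre, its members agree simultaneously on arbitrarily long intervals.

Let $O_h$ be the set of points of $Y_h$ over which all sequences have the same symbol at $0$. By compactness, $O_h$ is open and that symbol is locally constant on it. It contains arbitrarily long intervals of integers, so it is dense. Take $O=\{z:\{z\}\times\mathbb Z/h\subset O_h\}$. ∎

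### Regular subsets of $Y$

Identify $Y$ with the set of infinite digit words. A subset of $Y^d$ is *regular* if a Büchi automaton recognises it. We use Büchi's theorems (see [T]):

* regular sets are closed under Boolean operations and projections;
* a regular subset of $Y$ is a finite union of sets $PQ^\omega$, where $P$ and $Q$ are nonempty sets of finite words and $Q$ omits the empty word.

In particular, a nonempty regular subset of $Y$ contains a rational.

The following are regular: the graph of addition, the set $\mathbb Z$, its order, and the relation "$t$ is a power of $\ell$ and $z\in tY$". So are the level sets of an automatic sequence $x$. For these, use the states $\operatorname{Ker}x$ and transitions $v\mapsto\Lambda_{1,d}v$. Read off $v(0)$ when only digits $0$ remain, or $v(-1)$ when only digits $\ell-1$ remain. Any set first-order definable from regular sets is regular.

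Call a subgroup $\frac1q\mathbb Z\subset Y$ with $\gcd(q,\ell)=1$ a *lattice*. Finitely many lattices and rationals always lie in a common lattice.

**Lemma 3.** A regular subgroup $C$ with $\mathbb Z\subset C\ne Y$ is a lattice. Each regular coset of $C$ lies in a lattice.

*Proof.* Write $C$ as a finite union of sets $PQ^\omega$. Suppose some $Q$ contains noncommuting words $a,b$. Then $C\supset w\{ab,ba\}^\omega$ for some word $w$. Put $k=|ab|$. Subtracting $w(ab)^\omega$ gives a nonzero integer $d$ such that
$$d\sum_{i\ge0}\epsilon_i\ell^{ki}\in C\qquad\text{for all }\epsilon_i\in\{0,1\}.$$
Every element of $Y$ is a sum of $\ell^k-1$ series $\sum\epsilon_i\ell^{ki}$. Thus $C\supset dY+\mathbb Z=Y$, a contradiction.

So each $Q$ consists of powers of one word $v$. The elements of $PQ^\omega$ are then rationals with denominator dividing $\ell^{|v|}-1$. Hence $C$ has bounded denominators and is a lattice. A regular coset contains a rational, which gives the last claim. ∎

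## 3. Automatic subgroups

Call a normal subgroup $U$ of $\mathfrak K$ *automatic* if it contains the $\mathfrak K$-stabiliser of some $u$-fixed automatic sequence. By Lemma 1, such a subgroup has finite index. The class of automatic subgroups is closed under finite intersections and passage to larger normal subgroups. By Lemma 1 again, it is closed under conjugation by $p\in\mathfrak G$ with $\rho(p)$ rational.

Let $\chi:\mathfrak K\to Q$ be a homomorphism to a finite group. A sequence $f:\mathbb Z\to Q$ *represents* $\chi$ if
$$(\kappa f)(n)=f(n)\chi(\kappa)\qquad(\kappa\in\mathfrak K,\ n\in\mathbb Z).$$
In that case, for $p\in\mathfrak G$, the sequence $pf$ represents ${}^p\chi:\kappa\mapsto\chi(p^{-1}\kappa p)$.

**Lemma 4.** If $\ker\chi$ is automatic, then an automatic sequence represents $\chi$.

*Proof.* Take a $u$-fixed automatic $x$ whose stabiliser lies in $\ker\chi$. The orbit $\Omega=\mathfrak Kx$ is a finite set of automatic sequences. By (F2), after a higher block recoding, distinct members of $\Omega$ differ at every position.

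Order the alphabet, and define $\lambda:\Omega\to Q$ by $\lambda(\kappa x)=\chi(\kappa)^{-1}$. Put $f(n)=\lambda(y)$, where $y\in\Omega$ minimises $y(n)$. This is a coding of the tuple $(y)_{y\in\Omega}$, so it is automatic. Applying $\kappa$ to the tuple changes the minimising index from $y$ to $\kappa^{-1}y$. Finally, $\lambda(\kappa^{-1}y)=\lambda(y)\chi(\kappa)$. ∎

**Lemma 5.** If $U,U'$ are proper automatic subgroups of $\mathfrak K$, then
$$T(U,U')=\{\rho(p):p\in\mathfrak G,\ pUp^{-1}=U'\}$$
lies in a lattice.

*Proof.* Let $\chi:\mathfrak K\to Q$ and $\chi':\mathfrak K\to Q'$ be the quotient maps, represented by automatic sequences $f,f'$. Let $b$ bound all $|\Phi_\alpha(f)|$ and $|\Phi_\alpha(f')|$, and put $m_0=(b^2)!$. We claim that $\alpha\in T(U,U')$ if and only if the following holds.

$(*)$ There are $y\in\Phi_\alpha(f)$, a bijection $\varphi:Q'\to Q$, and $k,r$ such that $y=\varphi\circ f'$ on $r+m_0\ell^k\mathbb Z$.

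Suppose $pUp^{-1}=U'$ and $\rho(p)=\alpha$. Then ${}^p\chi=a\circ\chi'$ for an isomorphism $a:Q'\to Q$. The pointwise product $g=(pf)(a\circ f')^{-1}$ is finite-fibred and fixed by $\mathfrak K$, and $|\mathfrak Fg|\le b^2$. By Lemma 2 it is constant on some class modulo $m_0\ell^k$. This gives $(*)$.

Conversely, assume $(*)$. Write $y=p_0f$ with $\rho(p_0)=\alpha$, and put $p=up_0u$. By (F1), for every $\kappa\in\mathfrak K$,
$$(pf)(r)\,{}^p\chi(\kappa)=\varphi\big(f'(r)\chi'(\kappa)\big).$$
Comparing with $\kappa=u$ shows that $\ker{}^p\chi=\ker\chi'$. This proves the claim.

For fixed $\varphi,k,r$, let $D(\varphi,k,r)$ be the set of $\alpha$ satisfying $(*)$. By compactness, $\alpha$ belongs to it exactly when, for every power $t$ of $\ell$, some integer $m\in\alpha+tY$ satisfies
$$f(n+m)=\varphi(f'(n))\quad\text{for all }n\equiv r\pmod{m_0\ell^k}\text{ with }|n|\le t.$$
So each $D(\varphi,k,r)$ is closed. The condition is first-order in $(\alpha,\ell^k,r)$, and there are finitely many $\varphi$. Hence $T(U,U')$ is regular.

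Now take $U'=U$ and $f'=f$, and suppose that $T(U,U)=Y$. By Baire's theorem some $D(\varphi,k,r)$ has interior. It therefore contains infinitely many integers that are congruent modulo $m=m_0\ell^k$. For an integer $a$ we have $\Phi_a(f)=\sigma^a\Phi_0(f)$, and $\Phi_0(f)$ is finite. So there are distinct $a\equiv a'\pmod m$ and one sequence $y$ with
$$\sigma^ay=\sigma^{a'}y=\varphi\circ f\quad\text{on }r+m\mathbb Z.$$
It follows that $f$ is constant on $r+(a'-a)\mathbb Z$. By (F1), $\chi$ is trivial, a contradiction.

Thus $T(U,U)$ is a proper regular subgroup containing $\mathbb Z$. The set $T(U,U')$ is empty or a regular coset of it. Apply Lemma 3. ∎

Let $U\subset\mathfrak F$ be normal in $\mathfrak F$. For $\alpha\in Y$ and $S\subset Y$ put
$$U_\alpha=pUp^{-1}\quad(p\in\mathfrak G,\ \rho(p)=\alpha),\qquad U_S=\bigcap_{\alpha\in S}U_\alpha.$$
The subgroup $U_\alpha$ depends only on $\alpha$ modulo $\mathbb Z$. If $U$ is automatic and $C$ is a lattice, then $U_C$ is automatic.

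For $U\subset\mathfrak K$, say that a lattice $C$ *separates* $U$ if
$$\mathfrak K\longrightarrow\prod_{j=1}^n\mathfrak K/U_{S_j}$$
is onto whenever $S_1,\dots,S_n$ are distinct cosets of $C$ in $Y$. Every larger lattice then also separates $U$.

**Theorem 6.** Every automatic subgroup $U$ that is normal in $\mathfrak F$ is separated by some lattice.

## 4. Proof of Theorem 6 when $\mathfrak K/U$ is abelian

Let $m$ be the exponent of $\mathfrak K/U$; we may assume $m>1$. In this section sequences take values in $\mathbb Z/m$. Put $\Delta=\sigma-1$.

Let $1_{z,k}$ be multiplication by the indicator of $\mathbb Z\cap(z+\ell^kY)$. Let $R$ be the ring of operators generated by these and $\sigma^{\pm1}$. The periodic sequences form an $R$-module $\mathcal P$. For any $R$-module $\mathcal N$ define
$$\operatorname{supp}\mathcal N=\{z\in Y:\text{some }s\in\mathcal N\text{ has }1_{z,k}s\ne0\text{ for all }k\}.$$
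This is an isomorphism invariant. By compactness it is nonempty if $\mathcal N\neq0$.

For each $\chi\in\operatorname{Hom}(\mathfrak K/U,\mathbb Z/m)$ choose an automatic representative $f_\chi$. Put
$$\mathcal M^0=\sum_\chi R\,\Delta f_\chi,\qquad\mathcal M=\mathcal P+\mathcal M^0.$$
Every element of $\mathcal M$ is automatic and fixed by $\mathfrak K$.

**Step 1: $\mathcal M/\mathcal P$ has finite length.**

Let $V$ be the finite additive group generated by the sequences $\sigma^jv$ with $|j|\le1$ and $v\in\bigcup_\chi\operatorname{Ker}(\Delta f_\chi)$. It is stable under all $\Lambda_{1,d}$. Each $s\in\mathcal M^0$ is a finite sum of terms $1_{z,k_0}\sigma^j\Delta f_\chi$. Hence $\Lambda_{k,r}s\in V$ for all large $k$ and all $r$.

Let $J_kv$ be the sequence that equals $v(n)$ at $\ell^kn$ and vanishes off $\ell^k\mathbb Z$. For a submodule $\mathcal N\subset\mathcal M$, define the subgroup
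$$V_k(\mathcal N)=\{v\in V:J_kv\in\mathcal N\}.$$
We have $1_{r,k}s=\sigma^{-r}J_k\Lambda_{k,r}s$. So, whenever $\Lambda_{k,r}s\in V$,
$$1_{r,k}s\in\mathcal N\iff\Lambda_{k,r}s\in V_k(\mathcal N).\tag2$$

Consider a chain $\mathcal P\subset\mathcal N_0\subsetneq\dots\subsetneq\mathcal N_t\subset\mathcal M$. Choose $s_i\in\mathcal M^0\cap(\mathcal N_i\setminus\mathcal N_{i-1})$. Applying (2) to these, with one large $k$, gives
$$V_k(\mathcal N_0)\subsetneq\dots\subsetneq V_k(\mathcal N_t).$$
Thus $t\le\log_2|V|$.

**Step 2: the support of each composition factor is regular, $\mathbb Z$-invariant and meagre.**

Write the factor as $(\mathcal N+Rs)/\mathcal N$, with $\mathcal P\subset\mathcal N$. Its support is $K+\mathbb Z$, where
$$K=\{z:1_{z,k}s\notin\mathcal N\text{ for all }k\}.$$
Since $\mathcal P\subset\mathcal N$, Lemma 2 shows that $K$ is nowhere dense.

Enlarge $V$ by adjoining $\operatorname{Ker}s$; it remains finite and stable. Write $V_k=V_k(\mathcal N)$. Splitting $J_kv$ into residue classes modulo $\ell^{k+1}$ gives
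$$V_k=\{v\in V:\Lambda_{1,d}v\in V_{k+1}\text{ for all }d\}.$$
So $(V_k)$ is an infinite backward orbit of a self-map of a finite set. Such an orbit lies in the eventual image, where the map is a permutation. Hence $(V_k)$ is periodic.

By (2), $z\in K$ exactly when $\Lambda_{k,\,z\bmod\ell^k}\,s\notin V_k$ for all $k$. A finite automaton reading the digits of $z$ checks this. Thus $K$ and $K+\mathbb Z$ are regular.

**Step 3: choice of the lattice.**

Let $B_1,\dots,B_t$ be the supports of the composition factors. Since $\emptyset\ne B_i\ne Y$, the translation stabiliser of $B_i$ is a proper regular subgroup containing $\mathbb Z$. Each set $\{\alpha:B_i+\alpha=B_j\}$ is empty or a regular coset of this stabiliser. By Lemma 3, one lattice $C$ contains all these sets.

An element $p\in\mathfrak G$ acts additively and bijectively on the $u$-fixed sequences. It preserves $\mathcal P$, commutes with $\sigma$, and satisfies
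$$p(1_{z,k}s)=1_{z-\rho(p),k}\,ps.$$
So $p\mathcal M/\mathcal P$ is an $R$-module of finite length, and its composition factors have supports $B_i-\rho(p)$.

For a coset $S$ of $C$ put $\mathcal M_S=\sum_{\rho(p)\in S}p\mathcal M$, where $p$ ranges over $\mathfrak G$. Its elements are fixed by $\mathfrak K$. We claim that
$$\text{the sum of the modules }\mathcal M_S/\mathcal P,\quad S\in Y/C,\quad\text{is direct.}\tag3$$

Otherwise some nonzero element lies both in one summand and in the sum of the others. The cyclic module it generates has a simple quotient. By the Jordan–Hölder theorem, this quotient is a composition factor of both some $p\mathcal M/\mathcal P$ and some $p'\mathcal M/\mathcal P$, with $\rho(p)-\rho(p')\notin C$. Then $B_i-\rho(p)=B_j-\rho(p')$ for some $i,j$, contrary to the choice of $C$.

**Step 4: $C$ separates $U$.**

Suppose not. By duality for finite abelian groups, there are distinct cosets $S_1,\dots,S_n$ and homomorphisms $\chi_j:\mathfrak K/U_{S_j}\to\mathbb Z/m$, not all zero, with $\sum\chi_j=0$ on $\mathfrak K$.

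The group $\mathfrak K/U_{S_j}$ embeds in $\prod_{\alpha\in S_j/\mathbb Z}\mathfrak K/U_\alpha$, which has exponent $m$. So $\chi_j$ extends to this product, and is a sum of characters ${}^p\chi$ with $\rho(p)\in S_j$. The corresponding sum $f_j$ of sequences $pf_\chi$ represents $\chi_j$. It is finite-fibred, and $\Delta f_j\in\mathcal M_{S_j}$.

Put $g=\sum f_j$ and $\mathcal M_*=\sum\mathcal M_{S_j}$. The sequence $g$ is fixed by $\mathfrak K$, so Lemma 2 gives $1_{r,k}g\in\mathcal P$ for some $r,k$. Since $\sigma g\equiv g$ modulo $\mathcal M_*$, for every $i$ we have
$$1_{r-i,k}g\equiv1_{r-i,k}\sigma^ig=\sigma^i(1_{r,k}g)\equiv0\pmod{\mathcal M_*}.$$
Summing over $0\le i<\ell^k$ gives $g\in\mathcal M_*$.

Write $g=\sum g_j$ with $g_j\in\mathcal M_{S_j}$. Then $\sum\Delta(f_j-g_j)=0$, so each $\Delta(f_j-g_j)$ is periodic by (3). Since $\mathbb Z/m$ is finite, $f_j-g_j$ is periodic too. Hence $\mathfrak K$ fixes every $f_j$, and every $\chi_j$ is zero. This is a contradiction. ∎

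## 5. Proof of Theorem 6 in general

We use induction on $|\mathfrak K/U|$, with Goursat-type arguments. The case $U=\mathfrak K$ is trivial.

Choose $V$ minimal among the normal subgroups of $\mathfrak F$ with $U\subsetneq V\subset\mathfrak K$. It is automatic, so by induction some lattice $C$ separates it. The finite group $V/U$ is characteristically simple. It is therefore elementary abelian or a product of nonabelian simple groups.

**Case 1: $V/U$ is abelian.**

View $V/U$ as a $\mathfrak K$-module under conjugation. Its socle and its subgroup of fixed elements are $\mathfrak F$-invariant. By minimality, it is either a trivial module or a semisimple module with no nonzero fixed element.

For a coset $S$ of $C$ put $Q_S=\mathfrak K/U_S$ and $M_S=V_S/U_S$. The module $M_S$ embeds in $\prod_{\alpha\in S/\mathbb Z}V_\alpha/U_\alpha$. So either $M_S$ is central in $Q_S$, or $[Q_S,M_S]=M_S$.

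Take distinct cosets $S_1,\dots,S_n$, and let $L$ be the image of $\mathfrak K$ in $\prod Q_{S_j}$. Let $L_1\trianglelefteq L$ consist of the elements whose $j$-th coordinate lies in $M_{S_j}$ for all $j\ne1$. Its projection $P$ to $Q_{S_1}$ is normal. Since $C$ separates $V$, we have $PM_{S_1}=Q_{S_1}$.

In the central case this gives $[P,P]=[Q_{S_1},Q_{S_1}]$. In the other case,
$$P\supset[P,M_{S_1}]=[Q_{S_1},M_{S_1}]=M_{S_1},$$
so $P=Q_{S_1}$ and the same equality holds. The other coordinates of $L_1$ lie in abelian groups. Therefore $[L_1,L_1]=[Q_{S_1},Q_{S_1}]\times1\times\dots\times1$. By symmetry,
$$L\supset\prod_j[Q_{S_j},Q_{S_j}].\tag4$$

By Section 4, some lattice $C'\supset C$ separates the automatic subgroup $U'=U_C[\mathfrak K,\mathfrak K]$. We show that it separates $U$.

Let $T_1,\dots,T_n$ be distinct cosets of $C'$, and let $\kappa_1,\dots,\kappa_n\in\mathfrak K$. Choose $\kappa\in\mathfrak K$ with $\kappa\equiv\kappa_j$ modulo $U'_{T_j}$ for all $j$. For each $C$-coset $S\subset T_j$, the image of $\kappa^{-1}\kappa_j$ in $Q_S$ lies in $[Q_S,Q_S]$. By (4), one element $\kappa'\in\mathfrak K$ has all these images. Then $\kappa\kappa'\equiv\kappa_j$ modulo $U_{T_j}$ for all $j$, as required.

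**Case 2: $V/U$ is a product of nonabelian simple groups.**

By Lemma 5, we may enlarge $C$ to contain $T(D_1,D_2)$ for all proper normal subgroups $D_1,D_2$ of $\mathfrak K$ containing $U$. There are finitely many such pairs.

For distinct cosets $S_1,\dots,S_n$ with $n\ge2$, put $S'=S_2\cup\dots\cup S_n$. It suffices to prove that $U_{S_1}U_{S'}=\mathfrak K$ for every such choice. Suppose instead that this product lies in a maximal proper normal subgroup $D$ of $\mathfrak K$.

Assume first that $\mathfrak K/D$ is abelian. Let $S$ be $S_1$ or $S'$. Intersect $V_S$ successively with the finitely many $U_\alpha$, $\alpha\in S$. This gives a normal series of $V_S/U_S$ whose factors are normal subgroups of the groups $V_\alpha/U_\alpha$. These factors are perfect, so $V_S/U_S$ is perfect. Hence $D\supset V_{S_1}V_{S'}=\mathfrak K$, a contradiction.

So $\mathfrak K/D$ is nonabelian simple. If two normal subgroups of $\mathfrak K$ map onto it, so does their commutator, and hence so does their intersection. It follows that $D$ contains some $U_\alpha$ with $\alpha\in S_1$ and some $U_\beta$ with $\beta\in S'$. Thus
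$$D=pD_1p^{-1}=p'D_2p'^{-1},\qquad\rho(p)=\alpha,\quad\rho(p')=\beta,$$
for proper normal subgroups $D_1,D_2\supset U$. Then $\alpha-\beta\in T(D_1,D_2)\subset C$, again a contradiction. ∎

## 6. Proofs of Theorem A(1) and Corollary B

The shift $X$ is minimal and contains a two-sided fixed point of a power of $\theta$. This fixed point is automatic. Applying $u$ to it gives a $u$-fixed automatic $x\in X$, by Lemma 1. Translate $\pi$ so that $\pi(x)=0$. By minimality, $uX=\mathfrak Gx$.

Let $W$ be the pointwise stabiliser in $\mathfrak F$ of the finite set $\mathfrak Fx=uX\cap\pi^{-1}(0)$. Then $W_\alpha$ is the pointwise stabiliser of $uX\cap\pi^{-1}(\alpha)$, and
$$\mathcal G(X)=\mathfrak G/W_Y.$$
The subgroup $U=W\cap\mathfrak K$ is automatic and normal in $\mathfrak F$. By Theorem 6, some lattice $C=\frac1q\mathbb Z$ separates it.

**The datum.** Put $H=\mathfrak F/W_C$, and let $N\cong\mathfrak K/U_C$ be the image of $\mathfrak K$ in $H$. The group $H/N$ is a finite quotient of $Y'$, say of order $h$. Reducing $\hat\rho$ modulo $h$ gives a homomorphism $\deg:\mathfrak G\to\mathbb Z/h$ that identifies $H/N$ with $\mathbb Z/h$. Since $\gcd(h,\ell)=1$, the map $(\rho,\deg):\mathfrak G\to Y\times\mathbb Z/h$ is onto.

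Choose $t\in\mathfrak G$ with $\rho(t)=1/q$ and $\deg t=0$. It normalises $W_C$, so $\tau(a)=t^{-1}at$ defines an automorphism of $H$ preserving $N$. Let $\tilde\sigma\in\mathfrak G$ be the central element given by the shift, and let $c\in H$ be the class of $t^{-q}\tilde\sigma$. Then
$$\deg c=1,\qquad\tau(c)=c,\qquad\tau^q(a)=cac^{-1}.$$

Form $H\rtimes_\tau\langle\gamma\rangle$ with $\gamma$ of infinite order, and divide by the central subgroup generated by $c^{-1}\gamma^q$. The resulting group $G$ contains $H$ with index $q$. In it, $\gamma^q=c$ and conjugation by $\gamma$ induces $\tau$. The quotient $G/N$ is generated by $\gamma$ and has order $qh$. So $(G,N,\gamma,q)$ is a datum, and $H=N\langle\gamma^q\rangle$.

**The embedding.** We use the Kaloujnine–Krasner construction. Working one coset of $C$ at a time, choose $s:Y\to\mathfrak G$ with
$$\rho(s(z))=z,\qquad\deg s(z)=0,\qquad s(z+1/q)=s(z)t.$$
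For $p\in\mathfrak G$ define
$$f_p(z)=s(z+\rho(p))^{-1}\,p\,s(z)\,W_C\in H.$$
Then
$$f_p(z+1/q)=\tau(f_p(z)),\qquad\deg f_p(z)=\deg p,\qquad f_{pp'}(z)=f_p(z+\rho(p'))f_{p'}(z).$$
So $p\mapsto(f_p,\rho(p))$ is a homomorphism into $\mathcal W(G,N,\gamma,q)$. Its kernel is $\bigcap_zW_{z+C}=W_Y$.

For $p\in\mathfrak F$, the value $f_p(z)$ determines, and is determined by, the action of $p$ on $uX\cap\pi^{-1}(z+C)$. This set consists of finitely many shift orbits. Since the fibres of $uX$ are finite and $p=pu$, the embedding restricts to a homeomorphism from $\mathcal G^{\rm fib}$ onto its image.

**Surjectivity.** Since $(\rho,\deg)$ is onto, it suffices to obtain every $(f,0)\in\mathcal W$ with $f$ taking values in $N$.

The map $\kappa\mapsto f_\kappa(z)$ sends $\mathfrak K$ onto $N$, with kernel $U_{z+C}$. By separation, for each finite set $\mathcal S$ of cosets there is $\kappa_{\mathcal S}\in\mathfrak K$ with $f_{\kappa_{\mathcal S}}=f$ on those cosets. At each point of $uX$ the net $(\kappa_{\mathcal S})$ is eventually constant, with value in $uX$. Let $p_0\in\beta\mathbb Z$ be a cluster point of the net. Then $p=up_0u$ lies in $\mathfrak K$ and takes the same eventual values. So $f_p=f$.

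Finally, $y\mapsto(1,y)$ splits (1). This proves Theorem A(1). ∎

**Proof of Corollary B.** Since $\mathfrak K$ is normal in $\mathfrak G$ and $\mathfrak G$ is transitive on $uX$, the following are equivalent: $N=1$; $U=\mathfrak K$; and $\mathfrak K$ fixes some point of $X$. By (F1), $\mathfrak K$ fixes every Toeplitz sequence.

Conversely, suppose that $\mathfrak K$ fixes $x$. Take $O$ and $h$ from Lemma 2. By Baire's theorem, choose $z$ with $z+\mathbb Z\subset O$. Let $y\in\Phi_z(x)$ and $n\in\mathbb Z$. Then $y$ is constant on $n+h\ell^k\mathbb Z$, where $k$ is the integer attached to $z+n$. Thus $y$ is a Toeplitz sequence.

Now let $N\ne1$. Since $|Y/C|=\mathfrak c$, we have $|\mathcal G(X)|=2^{\mathfrak c}$.

Let $\mathfrak A\subset\mathfrak F$ be the stabiliser of $x$. The usual formula for the centraliser of a transitive action gives $V(X)\cong N_{\mathfrak G}(\mathfrak A)/\mathfrak A$. An element normalising $\mathfrak A$ normalises its core $W$ in $\mathfrak F$, and hence normalises $U$. So $\rho$ maps $V(X)$ onto a group between $\mathbb Z$ and $T(U,U)$. This group is infinite cyclic by Lemma 5. The kernel has at most $|\mathfrak Fx|$ elements. The infinite subgroup $\operatorname{Aut}(X)$ therefore has finite index. ∎

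## 7. Bijective substitutions: proof of Theorem C

We use the notation of Theorem C and write $\mathcal W=\mathcal W(G,N,\gamma,1)$. Here $\pi$ is the standard factor map: $\pi(x)\equiv r\pmod{\ell^k}$ exactly when $x\in\sigma^r\theta^kX$.

### Coordinates on $X$

For $z\ne-1$, let $d$ be the first digit of $z$ different from $\ell-1$, and put $\psi(z)=\theta_{d+1}\theta_d^{-1}$. This function is locally constant. It takes every value in $I$ in every neighbourhood of $-1$.

If $r$ has digits $d_0,\dots,d_{k-1}$, then $(\theta^kx)(r)=\theta_{d_0}\cdots\theta_{d_{k-1}}x(0)$. Comparing $r$ with $r+1$ gives
$$x(1)=\psi(\pi x)\,x(0)\qquad\text{if }\pi x\ne-1.$$

For $i\in I$ extend $\psi$ to $\psi_i$ by setting $\psi_i(-1)=i$. The fibre $\pi^{-1}(z)$ consists exactly of the sequences that, for some $i\in I$, satisfy
$$x(n+1)=\psi_i(z+n)x(n)\qquad(n\in\mathbb Z).$$
For $z\notin\mathbb Z$ this holds because every initial letter occurs, by bijectivity and compactness. Minimality then shows that every two-letter word of $X$ has the form $a\,(ia)$ with $i\in I$. This gives one inclusion for $z\in\mathbb Z$. For the other, let $z'\to z$ through non-integers with $\psi(z'-z-1)=i$.

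Fix a set of representatives for $Y/\mathbb Z$ containing $0$. Since $\psi_i$ takes values in $\gamma N$, there is a unique $b_i:Y\to N$ that equals $1$ on the representatives and satisfies
$$\psi_i(z)=b_i(z+1)\,\gamma\,b_i(z)^{-1}.$$
Reducing the cocycle to the constant $\gamma$ in this way is what removes the height hypothesis. The points over $z$ are now the sequences
$$\langle z,a,i\rangle=\big(b_i(z+n)\gamma^na\big)_{n\in\mathbb Z},$$
and $\sigma\langle z,a,i\rangle=\langle z+1,\gamma a,i\rangle$.

### The topological model

Put $\Psi_n(z)=b_\gamma(z+n)\gamma^nb_\gamma(z)^{-1}$. This is the cocycle generated by $\psi_\gamma$. For $x\in X$ put
$$a_n(x)=\Psi_n(\pi x)^{-1}x(n).$$
We have $a_{n+1}(x)=a_n(x)$ unless $\pi x+n=-1$. So $n\mapsto a_n(x)$ extends continuously to $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$.

Give $\overline{\mathbb Z}\times Y\times G^Y$ the product topology. Let $\mathcal K$ be the subspace consisting of:

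* the triples $(n,n,\Psi_n)$ with $n\in\mathbb Z$;
* the triples $(\pm\infty,y,F)$ such that $F$ is constant modulo $N$ and, for some (necessarily unique) $i\in I$,
$$F(z+1)\psi_\gamma(z)=\psi_i(z+y)F(z)\qquad(z\in Y).\tag5$$

For $\xi=(\epsilon,y,F)\in\mathcal K$ define
$$(T_\xi x)(m)=F(\pi x+m)\,a_\epsilon(\sigma^mx).$$
We prove that $\xi\mapsto T_\xi$ is a homeomorphism from $\mathcal K$ onto $E(X)$, and that it gives the stated multiplication.

**Step 1: multiplication.** The triple $(n,n,\Psi_n)$ gives $\sigma^n$. For infinite $\epsilon$, substitute
$$F(z)=b_i(z+y)f(z)b_\gamma(z)^{-1}.$$
Then (5) becomes $f(z+1)=\gamma f(z)\gamma^{-1}$. So these triples correspond bijectively to the triples $(i,w,\epsilon)\in I\times\mathcal W\times\{\pm\}$, where $w=(f,y)$.

The functions $b_j$ and $b_\gamma$ agree off the negative integers, and $b_j(-1)=j^{-1}\gamma$. It follows that $a_\epsilon\langle z,a,j\rangle=b_\gamma(z)\alpha_{\epsilon j}(z)a$. Hence
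$$T_{(i,w,\epsilon)}\langle z,a,j\rangle=\langle z+y,\ f(z)\alpha_{\epsilon j}(z)a,\ i\rangle.\tag6$$
By (6), these maps preserve $X$ and compose according to $M[\mathcal W;I,\{\pm\};A]$. Composition with $\sigma$ on either side multiplies $w$ by $(\gamma,1)$.

**Step 2: $T$ is continuous and injective.** Continuity is immediate from the definition. The map $T_\xi$ determines $y$, since $\pi T_\xi=\pi+y$. It determines $F$, since $a_\epsilon(x)=x(0)$ for $x=\langle z,a,\gamma\rangle$.

Aperiodicity gives $|I|\ge2$. So there are $x,x'$ over $-1$ that agree at $n$ exactly when $n\le0$. Their images under $T_\xi$ agree at $m$ exactly when $\epsilon+m\le0$. Thus $T_\xi$ also determines $\epsilon$.

**Step 3: $E(X)\subset T(\mathcal K)$.** We have $\Psi_n(z)\in\gamma^nN$ and
$$\Psi_n(z+1)\psi_\gamma(z)=\psi_\gamma(z+n)\Psi_n(z).$$
Passing to limits shows that the compact closure $\mathcal K_0$ of $\{(n,n,\Psi_n)\}$ lies in $\mathcal K$. By Step 2, $T$ maps $\mathcal K_0$ homeomorphically onto $E(X)$.

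**Step 4: every $(i,w,\epsilon)$ lies in $E(X)$.** Prescribe $i$, $\epsilon$, $y$ and a residue class modulo $|G/N|$. Choose integers $n_k$ in that class, tending to $\epsilon$ in $\overline{\mathbb Z}$ and to $y$ in $Y$, with $\psi(n_k-y-1)=i$. A cluster point of $\sigma^{n_k}$ is an element $(i,w,\epsilon)$ for which $w$ has the prescribed image in $Y\times G/N$.

When $y=0$, the $|G|$-th power of this element is the idempotent $(i,A_{\epsilon i}^{-1},\epsilon)$. In particular, $E(X)$ contains $(\gamma,1,-)$ and all $(i,1,+)$. Since
$$(i,w,\epsilon)=(i,1,+)(\gamma,w,+)(\gamma,1,\epsilon),$$
it suffices to show that the semigroup $\mathcal H=\{w:(\gamma,w,+)\in E(X)\}$ is all of $\mathcal W$.

We know that $\mathcal H$ maps onto $Y\times G/N$. Its elements over $0\in Y$ have finite order, so it is a group. We finish with the conjugation argument of [KY1].

The identity $(\gamma,1,-)(j,1,+)=(\gamma,A_{-j},+)$ shows that $A_{-j}\in\mathcal H$. The function $\alpha_{-j}$ is supported on $\mathbb Z$ and has value $\gamma j^{-1}$ at $0$.

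For $1\le d<\ell$ we have $\Psi_{d\ell^k}(0)=\theta_d$. Take a cluster point of $\sigma^{d\ell^k}$ and multiply it on the left by $(\gamma,1,+)$. This gives $(f,0)\in\mathcal H$ with $f(0)=\theta_d$. The $\theta_d$ generate $G$, and the $\gamma j^{-1}$ normally generate $N$. So $\mathcal H$ contains every $(f,0)\in\mathcal W$ with $f$ taking values in $N$ and supported on $\mathbb Z$.

Conjugating by elements over arbitrary $y$ gives the same statement for every coset of $\mathbb Z$. Finite products of these functions are dense among all $N$-valued covariant functions. The set $\{f:(f,0)\in\mathcal H\}$ is closed, by continuity of $T$. So $\mathcal H$ contains the kernel of $\mathcal W\to Y\times G/N$, and $\mathcal H=\mathcal W$. ∎

**Example.** The splitting question is explicitly left open in [KY1] for
$$a\mapsto abacaaa,\qquad b\mapsto babbbcb,\qquad c\mapsto cccacbc.$$
Here $G=S_3$, $N=A_3$, and $\gamma$ is a transposition. Theorem C gives
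$$\mathcal G(X)\cong\big(A_3^{\mathbb Z_7/\mathbb Z}\rtimes\mathbb Z/2\big)\rtimes\mathbb Z_7,$$
where the constant function $\gamma$ generates the factor $\mathbb Z/2$.

## 8. Realisation: proof of Theorem A(2)

Let $(G,N,\gamma,q)$ be a datum with $N\ne1$. Take a large power $L$ of $\ell$ with $L\equiv1\pmod{|G/N|}$. Choose $g_r\in\gamma^rN$ for $0\le r<L$ such that:

* $g_0=g_{L-1}=1$;
* every element of $G$ is some $g_r$;
* every element of $\gamma N$ is some $g_rg_{r-1}^{-1}$.

This is possible for large $L$, because the interior $g_r$ can be chosen freely in their cosets.

On the alphabet $G$ define $\theta(a)=(g_0a)\cdots(g_{L-1}a)$. This substitution is primitive and bijective. Its two-sided fixed points with seeds $a.(ia)$, $i\in\gamma N$, are distinct and agree on a half-line, so it is aperiodic. Its column group is $G$ and its set $I$ is $\gamma N$. By Theorem C, its shift $X$ has Ellis group $\mathcal W(G,N,\gamma,1)$.

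Put $H=N\langle\gamma^q\rangle$ and $X'=\{x\in X:x(0)\in H\}$. The map $x\mapsto x(0)H$ is a factor map onto a cycle of length $q$. So $X$ is the disjoint union of the clopen sets $\sigma^jX'$, $0\le j<q$, and $(X',\sigma^q)$ is minimal.

We have $\theta X'\subset X'$. Hence $\theta$ induces a substitution of length $L$ on the blocks $x|_{[0,q)}$, $x\in X'$. Minimality of $(X',\sigma^q)$ shows that this substitution is primitive and that its shift is the $q$-block recoding of $X'$. It is aperiodic because $X'$ is infinite.

The closure of $\{\sigma^{qn}\}$ in $E(X)$ consists of the elements preserving $X'$. Restriction identifies it with $E(X',\sigma^q)$, since the shifts of $X'$ cover $X$. It contains the minimal idempotent $(\gamma,1,+)$. By (6), the Ellis group of $(X',\sigma^q)$ is therefore
$$\{(f,y)\in\mathcal W(G,N,\gamma,1):f(Y)\subset H\}.$$
The map $(f,y)\mapsto(f(q\,\cdot),y/q)$ identifies this group with $\mathcal W(G,N,\gamma,q)$, compatibly with the factor map $\pi/q:X'\to Y$. ∎

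**Data with $q>1$ give new groups.** Let $\ell$ be odd and let $\gamma\in S_3$ be a transposition. The torsion elements of $\mathcal W(S_3,A_3,\gamma,2)$ form an infinite abelian group of exponent $3$. The element $(1,\frac12)$ acts on this group by inversion.

This cannot happen for a datum with $q=1$. If the torsion subgroup is infinite and abelian, then $N\neq1$, and elements over $\mathbb Z$ act trivially on it because $(\gamma,1)$ is central. Every other element moves the support of a nontrivial function supported on $\mathbb Z$. So $\mathcal W(S_3,A_3,\gamma,2)$ is the Ellis group of a constant-length substitution, but of no bijective one.
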